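\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\ad}[1]{\mathrm{ad}_{#1}}
\newcommand{\ann}[1]{\mathrm{Ann}_{#1}}

\begin{document}

\title{Lie algebras of quotients through the derived series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short, self-contained proof of the theorem of
Perera and Siles Molina that characterizes the algebras of quotients of a
semiprime Lie algebra by means of adjoint operators. Their inductive
reordering of products of operators is replaced by one inclusion between
terms of a derived series. We also shorten the proofs of their two
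companion theorems, on Martindale symmetric quotients and on dense
extensions.
\end{abstract}

\maketitle

\section*{Introduction}

Rings of quotients in the sense of Utumi~\cite{utu} have counterparts in
several classes of non-associative algebras, see
e.g.~\cite{mart},~\cite{msm},~\cite{ymtc}. For Lie algebras the notion is
due to Siles Molina~\cite{msm}. Since the adjoint operators of a Lie
algebra $Q$ generate an associative algebra $A(Q)$, one may ask whether
denominators for the elements of $Q$, relative to a subalgebra $L$, give
rise to denominators for the elements of $A(Q)$.

Perera and Siles Molina answered this in~\cite[Theorem 2.8]{ps} for
semiprime $L$. Let $A_0$ consist of the operators in $A(Q)$ that preserve
$L$. Apart from some non-vanishing conditions, their theorem says that $Q$
is an algebra of quotients of $L$ exactly when every $\mu$ in $A(Q)$ is
multiplied into $A_0$, from both sides, by the operators coming from an
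ideal of $L$ with zero annihilator. Their proof establishes a commutation
formula, uses it in an induction to treat one side, reaches the other side
by moving each factor of $\mu$ across a product of adjoint operators while
controlling the error terms, and finally passes from associative to Lie
powers of ideals (see~\cite[Lemmas 1.2, 2.4, 2.5 and Corollary 2.6]{ps}).
The later versions for Hom-Lie algebras~\cite[Section 5]{yc} and Leibniz
algebras~\cite[Section 5]{ymtc} are modelled on that method, and we know
of no other proof.

Our main purpose is to prove this result, with the same hypotheses and
conclusions, without reordering any product (Theorem~\ref{main}). If
$[q,J]\subseteq L$ for an ideal $J$ of $L$, then $\ad q$ sends each term
of the derived series of $J$ into the preceding one. A product $\mu$ of
such operators therefore sends a suitable term $I$ into $L$, and this
settles one side. The other side asks for $[I,\mu(z)]\subseteq L$ when
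$z\in L$. But this is the \emph{same} statement for the operator
$\ad{\mu(z)}$, which is built from $\ad z$ and the factors of $\mu$. These
two observations form Lemma~\ref{key}. The only further ingredients are two
elementary facts on annihilators, which we prove as well.

The inclusion $[q,[J,J]]\subseteq J$ behind the first observation is well
known. It is what allows one to bracket partial derivations in the
construction of the maximal algebra of quotients in~\cite{msm}, which
adapts ideas of Mart\'{\i}nez~\cite{mart}, and it is iterated for a
particular derivation in~\cite[Lemma 3.1]{ss}. What we add is that, once
applied to $\ad{\mu(z)}$ as well as to $\mu$, it yields the whole theorem.

There are two other theorems in~\cite{ps}, and we include short proofs of
both. Neither is needed for Theorem~\ref{main}. The first produces Lie
algebras of quotients from associative ones (see~\cite{cs} for the version
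with involution). In Theorem~\ref{martindale} we obtain it by evaluating a
derivation at a square, which avoids the adaptation of Herstein's argument
in~\cite[Lemma 2.11]{ps}. The second concerns dense extensions and the
maximal symmetric ring of quotients, and is the subject of Section~3.
Throughout, results of~\cite{ps} are numbered as in its arXiv version.

\section{Preliminaries}

All algebras are taken over a commutative ring $\Phi$ with identity, on
which no restriction is placed. Associative algebras are not assumed to
have an identity, and $Z(\cdot)$ denotes the centre.

An \emph{extension} $L\subseteq Q$ is a Lie algebra $Q$ together with a
subalgebra $L$. For subsets $X$ and $Y$ of $Q$ we write $[X,Y]$ for the
span of the brackets of their elements, and
$\ann X(Y)=\{x\in X\mid [x,Y]=0\}$. If $I$ and $J$ are ideals of $L$, the
Jacobi identity shows that $[I,J]$ and $\ann L(I)$ are ideals too. We call
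$L$ \emph{semiprime} if its only abelian ideal is zero.

For $q$ in $Q$, let $\ad q\colon Q\to Q$ be the map $p\mapsto[q,p]$. It is
a derivation, and $\ad{[p,q]}=[\ad p,\ad q]$. We use the notation
of~\cite{ps}:
\begin{enumerate}[(i)]\itemsep=2mm
\item $A(Q)$ is the associative algebra generated by all the $\ad q$, and
$A_Q(L)$ is its subalgebra generated by the $\ad x$ with $x\in L$;
\item $A_0=\{\mu\in A(Q)\mid \mu(L)\subseteq L\}$;
\item for an ideal $I$ of $L$, $\widetilde I$ is the ideal of $A_Q(L)$
generated by the $\ad x$ with $x\in I$.
\end{enumerate}
Thus $\widetilde I$ is spanned by the operators $\alpha\,\ad x\,\beta$,
where $x\in I$ and $\alpha$, $\beta$ are possibly empty products of
adjoint operators of elements of $L$. Since $[I,L]$ is an ideal, the span
$\widetilde I(L)$ of their values on $L$ satisfies
\begin{equation}\label{values}
[I,I]\subseteq\widetilde I(L)=[I,L]\subseteq I\,.
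\end{equation}

The following fact is standard (cf.~\cite[Lemma 1.2]{msm}).

\begin{lem}\label{product}
Let $I$ and $J$ be ideals with zero annihilator in a semiprime Lie algebra
$L$. Then $[I,J]$, and hence also $I\cap J$, has zero annihilator in $L$.
\end{lem}

\begin{proof}
Put $K=\ann L([I,J])$. The ideal $K\cap[I,J]$ is abelian, so it is zero.
It contains $[[K,I],J]$, whence $[K,I]\subseteq\ann L(J)=0$ and
$K\subseteq\ann L(I)=0$.
\end{proof}

\section{Algebras of quotients: From Lie to associative and back}

\begin{definition}\label{def}
Given an extension $L\subseteq Q$, we call $Q$ an \emph{algebra of
quotients} of $L$ if each non-zero $q$ in $Q$ satisfies
$0\neq[I,q]\subseteq L$ for some ideal $I$ of $L$ with $\ann L(I)=0$.
\end{definition}

This is the ``ideally absorbed'' form of the definition
in~\cite[Definitions 2.1]{ps}. It is equivalent to the elementwise form
given there by~\cite[Proposition 2.15]{msm}. Our second fact on
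annihilators is~\cite[Lemma 2.11]{msm} in the case that we need.

\begin{lem}\label{faithful}
Let $Q$ be an algebra of quotients of $L$, and let $I$ be an ideal of $L$
with $\ann L(I)=0$. Then $\ann Q(I)=0$.
\end{lem}

\begin{proof}
Suppose that $0\neq p\in\ann Q(I)$, and choose $x$ in $L$ with
$0\neq[x,p]\in L$. For all $y$ in $I$ we have
$[[x,p],y]=[x,[p,y]]-[p,[x,y]]=0$, contrary to $\ann L(I)=0$.
\end{proof}

We come to the key step, which holds for any extension $L\subseteq Q$.
Given an ideal $J$ of $L$, consider the descending chain of ideals
\[
J_0=L\,,\qquad J_1=J\,,\qquad J_{k+1}=[J_k,J_k]\quad(k\geq1)\,.
\]
Let $W_n(J)$ be the span of the products $\ad{q_1}\cdots\ad{q_r}$, of any
length $r\geq 1$, in which $[q_i,J]\subseteq L$ for every $i$, and
$q_i\notin L$ for at most $n$ indices $i$. Note that factors $\ad z$ with
$z\in L$ may be inserted freely in such a product.

\begin{lem}\label{key}
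Let $\mu\in W_n(J)$ and put $I=J_n$. Then
\begin{enumerate}[{\rm (i)}]\itemsep=2mm
\item $\mu(I)\subseteq L$,
\item $[I,\mu(L)]\subseteq L$,
\item $\mu\widetilde I\subseteq A_0$ and $\widetilde I\mu\subseteq A_0$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $\mu=\ad{q_1}\cdots\ad{q_r}$ is one of the spanning
products.

(i) If $[q,J]\subseteq L$, then $[q,J_{k+1}]\subseteq J_k$. For $k=0$ this
is the assumption, and for $k\geq1$ we have
\[
[q,[J_k,J_k]]\subseteq[[q,J_k],J_k]\subseteq[L,J_k]\subseteq J_k\,.
\]
So each factor of $\mu$ with $q_i\notin L$ lowers the index by one, while
the other factors preserve every $J_k$. Hence $\mu(J_n)\subseteq J_0=L$.

(ii) For $z$ in $L$, the operator
\[
\ad{\mu(z)}=[\ad{q_1},[\ad{q_2},\dots,[\ad{q_r},\ad z]\dots]]
\]
is a signed sum of products in which each of
$\ad{q_1},\dots,\ad{q_r},\ad z$ is used once. It therefore lies in
$W_n(J)$, and (i) gives $[\mu(z),I]\subseteq L$.

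(iii) By~\eqref{values} and (i),
$\mu\widetilde I(L)\subseteq\mu(I)\subseteq L$. If $\alpha\,\ad x\,\beta$
is one of the operators spanning $\widetilde I$, then $\beta\mu\in W_n(J)$,
so (ii) gives $\alpha\,\ad x\,\beta\mu(L)\subseteq\alpha(L)\subseteq L$.
\end{proof}

\begin{thm}[{\cite[Theorem 2.8]{ps}}]\label{main}
For an extension $L\subseteq Q$ in which $L$ is semiprime, the following
are equivalent:
\begin{enumerate}[{\rm (i)}]\itemsep=2mm
\item $Q$ is an algebra of quotients of $L$.
\item $Z(Q)=0$, and every non-zero $\mu$ in $A(Q)$ admits an ideal $I$ of
$L$ such that
\[
\ann L(I)=0\,,\qquad \mu\widetilde I\subseteq A_0\,,\qquad
0\neq\widetilde I\mu\subseteq A_0\,,
\]
and such that, moreover, $\mu\widetilde I(L)\neq0$ when $\mu$ has the form
$\ad q$.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii): Definition~\ref{def} shows at once that $Z(Q)=0$.
Write $\mu\neq0$ as a linear combination of products, of length at most
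$n$, of operators $\ad{q_1},\dots,\ad{q_m}$ with $q_i\neq0$. Choose an
ideal for each $q_i$ as in Definition~\ref{def}, and let $J$ be the
intersection of these ideals. Then $\mu\in W_n(J)$. The ideal $I=J_n$
satisfies $\mu\widetilde I\subseteq A_0$ and $\widetilde I\mu\subseteq A_0$
by Lemma~\ref{key}.

By Lemmas~\ref{product} and~\ref{faithful}, both $I$ and $[I,I]$ have zero
annihilator in $Q$, and in particular in $L$. Hence $[I,\mu(Q)]\neq0$, so
that $\widetilde I\mu\neq0$. If $\mu=\ad q$, then
$\mu\widetilde I(L)\supseteq[q,[I,I]]\neq0$.

(ii)$\Rightarrow$(i): Let $q\neq0$. As $Z(Q)=0$, we may take an ideal $I$
as in (ii) for $\mu=\ad q$. The ideal $[I,L]$ contains $[I,I]$, so it has
zero annihilator in $L$ by Lemma~\ref{product}. By~\eqref{values},
$[q,[I,L]]=\mu\widetilde I(L)$, which is non-zero and contained in $L$.
\end{proof}

For associative algebras $R\subseteq S$, one calls $S$ a \emph{left
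quotient algebra} of $R$ if, for all $a,b$ in $S$ with $a\neq0$, some $r$
in $R$ satisfies $ra\neq0$ and $rb\in R$. \emph{Right quotient algebras}
are defined symmetrically.

\begin{cor}[{\cite[Corollary 2.9]{ps}}]\label{left}
If $Q$ is an algebra of quotients of a semiprime Lie algebra $L$, then
$A(Q)$ is a left quotient algebra of $A_0$.
\end{cor}

\begin{proof}
Let $\mu,\nu\in A(Q)$ with $\nu\neq0$, and take $I$ for $\mu$ as in
Theorem~\ref{main} (with $I=L$ if $\mu=0$). By Lemma~\ref{faithful} there
is $x$ in $I$ with $\ad x\nu\neq0$, and both $\ad x$ and $\ad x\mu$ belong
to $A_0$.
\end{proof}

\begin{rem}
Semiprimeness enters Theorem~\ref{main} only through Lemma~\ref{product},
but it cannot be omitted. Over a field, let $L=Q$ have basis $a,b$ with
$[a,b]=b$. Its centre is zero, so it is an algebra of quotients of itself.
However, $\ad b\widetilde I(L)\subseteq[b,[L,L]]=0$ for every ideal $I$.
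\end{rem}

We now start from an associative algebra $A$, and write $A^{(-)}$ for the
Lie algebra given by its commutator. If $A$ is semiprime, a product of two
essential ideals of $A$ is essential, and the Martindale symmetric algebra
of quotients $Q_s(A)$ has the following properties
(see~\cite[Section 2.2]{bmm}):
\begin{enumerate}[(a)]\itemsep=2mm
\item each $q$ in $Q_s(A)$ satisfies $Iq+qI\subseteq A$ for some essential
ideal $I$ of $A$;
\item if $q\in Q_s(A)$ and $Iq=0$ for an essential ideal $I$ of $A$, then
$q=0$.
\end{enumerate}
Part (ii) of the next lemma is due to Herstein~\cite[Lemma 1]{hers}, and
both computations are of a kind familiar from his work.

\begin{lem}\label{central}
Let $R$ be a semiprime $2$-torsion free associative algebra.
\begin{enumerate}[{\rm (i)}]\itemsep=2mm
\item If $a,x\in R$ and both $[a,x]$ and $[a,x^2]$ are central, then
$[a,x]=0$.
\item The Lie algebra $R^{(-)}/Z(R)$ is semiprime.
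\end{enumerate}
\end{lem}

\begin{proof}
A central element $z$ with $z^2=0$ is zero, because $zRz=0$.

(i) Put $z=[a,x]$. Then $[a,x^2]=2zx$ is central, so $0=[a,2zx]=2z^2$ and
$z=0$.

(ii) Let $U$ be an ideal of $R^{(-)}$ with $[U,U]\subseteq Z(R)$, let
$u\in U$ and put $d=\ad u$. We must show that $d=0$. Since
$d^2(R)\subseteq Z(R)$, for any $x$ in $R$ the elements $z=d^2(x)$ and
$zu=d^2(xu)$ are central. Thus $0=[zu,d(x)]=z^2$, which proves $d^2=0$.
Now $2d(x)d(y)=d^2(xy)=0$ for all $x,y$. Cancelling $2$ and replacing $y$
by $yx$ gives $d(x)Rd(x)=0$, so $d=0$.
\end{proof}

\begin{thm}[{\cite[Theorem 2.12]{ps}}]\label{martindale}
Consider associative algebras $A\subseteq Q\subseteq Q_s(A)$, where $A$ is
semiprime and $2$-torsion free. Then $Q^{(-)}/Z(Q)$ is an algebra of
quotients of $A^{(-)}/Z(A)$, and both Lie algebras are semiprime.
\end{thm}

\begin{proof}
Take $q$ in $Q$ and $I$ as in (a). If $2q=0$ or $qQq=0$, then each $a=xq$
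with $x\in I$ satisfies $2a=0$ or $aAa=0$, so $Iq=0$ and $q=0$. Hence
Lemma~\ref{central} applies to $Q$ as well as to $A$, and gives the
semiprimeness.

We claim that if $I$ is an essential ideal of $A$ and $q\in Q$ satisfies
$[q,I]\subseteq Z(Q)$, then $q\in Z(Q)$. Indeed, $[q,I]=0$ by
Lemma~\ref{central}(i). Given $p$ in $Q$, choose an essential ideal $J$
with $Jp\subseteq A$. For $y$ in $IJ$, both $y$ and $yp$ lie in $I$, so
$0=[q,yp]=y[q,p]$. By (b), $[q,p]=0$, as claimed.

The case $I=A$ gives $Z(A)=A\cap Z(Q)$, so $A^{(-)}/Z(A)$ embeds in
$Q^{(-)}/Z(Q)$. In general, the claim says that the image $\overline I$ of
an essential ideal has zero annihilator in $Q^{(-)}/Z(Q)$. For a non-zero
class $\overline q$ and $I$ as in (a), it follows that
$0\neq[\overline I,\overline q]\subseteq A^{(-)}/Z(A)$.
\end{proof}

\section{Dense extensions and the maximal symmetric ring of quotients}

For a Lie algebra $Q$, put $M(Q)=\Phi\,\mathrm{id}_Q+A(Q)$. One calls $Q$
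\emph{multiplicatively semiprime} if both $Q$ and $M(Q)$ are semiprime. An
extension $L\subseteq Q$ is \emph{dense}, in the sense of
Cabrera~\cite{ca}, if no non-zero element of $M(Q)$ vanishes on $L$. The
first step in the next proof is also due to Cabrera
(see~\cite[Proposition 3.1]{ca}).

\begin{lem}\label{dense}
Let $L\subseteq Q$ be dense, with $M(Q)$ semiprime, and let $I$ be an
ideal of $L$. Suppose that $\nu,\lambda\in M(Q)$ satisfy $\nu(I)=0$ and
$\lambda(L)\subseteq I$. Then $\lambda\nu=0$. If moreover $\nu=\lambda$,
then $\nu=0$.
\end{lem}

\begin{proof}
For $x$ in $I$, the operator $\nu\,\ad x$ vanishes on $L$ and hence is
zero. Thus $\nu\,\ad q(x)=-\nu\,\ad x(q)=0$ for all $q$ in $Q$, that is,
$\nu\,\ad q$ again vanishes on $I$. By iteration, all of $\nu M(Q)$
vanishes on $I$, and density gives $\nu M(Q)\lambda=0$. In particular
$\lambda\nu M(Q)\lambda\nu=0$. Both assertions now follow from the
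semiprimeness of $M(Q)$.
\end{proof}

By Utumi's theorem~\cite{utu}, if $S$ is a right quotient algebra of $R$,
then the two have the same maximal right quotient algebra,
$Q^r_{\max}(R)=Q^r_{\max}(S)$. The \emph{maximal symmetric ring of
quotients} $Q_\sigma(R)$ (see~\cite{lann}) consists of those $t$ in
$Q^r_{\max}(R)$ for which the left ideal $\{r\in R\mid rt\in R\}$ is
dense. Explicitly, this means that
\begin{equation}\label{sigma}
\text{for all $a,b\in R$ with $a\neq0$, some $r\in R$ satisfies $ra\neq0$
and $rbt\in R$.}
\end{equation}

\begin{thm}[{\cite[Theorem 3.12]{ps}}]\label{symmetric}
If $Q$ is a multiplicatively semiprime algebra of quotients of a dense
subalgebra $L$, then $A_0$ is semiprime and
$Q_\sigma(A_0)=Q_\sigma(A(Q))$.
\end{thm}

\begin{proof}
Let $K$ be an ideal of $A_0$ with $K^2=0$. The span $I$ of $K(L)$ is an
ideal of $L$, and Lemma~\ref{dense} with $\nu=\lambda\in K$ gives $K=0$.
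Likewise, if $I$ is an abelian ideal of $L$ and $x\in I$, the lemma with
$\nu=\lambda=\ad x$ gives $x\in Z(Q)=0$. So $A_0$ and $L$ are semiprime.

By Corollary~\ref{left}, $S=A(Q)$ is a left quotient algebra of $R=A_0$.
To see that it is also a right one, let $\mu,\nu\in S$ with $\nu\neq0$ and
take $I$ for $\mu$ as in that corollary, so that $\mu\,\ad x\in R$ for all
$x$ in $I$. If $\nu\,\ad x=0$ for all these $x$, then $\nu([I,I])=0$, and
Lemma~\ref{dense} gives $\ad y\nu=0$ for all $y$ in $[I,I]$. But then
$\nu(Q)\subseteq\ann Q([I,I])=0$, a contradiction.

Hence $Q^r_{\max}(R)=Q^r_{\max}(S)$, and it remains to compare
condition~\eqref{sigma} for $R$ and for $S$
(cf.~\cite[Theorem 2.5]{lann}). Using the left quotient property twice,
for $a,s_1,s_2$ in $S$ with $a\neq0$ we find $r$ in $R$ with $ra\neq0$ and
$rs_1,rs_2\in R$. Suppose that $t$ satisfies~\eqref{sigma} for $R$. Given
$a\neq0$ and $b$ in $S$, choose $r\in R$ with $0\neq ra\in R$ and
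$rb\in R$. Applying~\eqref{sigma} to $ra$ and $rb$ gives the condition for
$S$. Conversely, suppose that $t$ satisfies the condition for $S$. Given
$a\neq0$ and $b$ in $R$, choose $s\in S$ with $sa\neq0$ and $sbt\in S$,
and then $r\in R$ with $rsa\neq0$ and $rs,\,rsbt\in R$. The element $rs$
is as required in~\eqref{sigma}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bmm} K.~I. Beidar, W.~S. Martindale III and A.~V. Mikhalev,
\emph{Rings with generalized identities}, Marcel Dekker, New York, 1996.

\bibitem{ca} M. Cabrera, \emph{Ideals which memorize the extended
centroid}, J. Algebra Appl. \textbf{1} (2002), 281--288.

\bibitem{cs} M. Cabrera and J. S\'anchez Ortega, \emph{Lie quotients for
skew Lie algebras}, Algebra Colloq. \textbf{16} (2009), 267--274.

\bibitem{hers} I.~N. Herstein, \emph{On the Lie structure of an
associative ring}, J. Algebra \textbf{14} (1970), 561--571.

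\bibitem{lann} S. Lanning, \emph{The maximal symmetric ring of quotients},
J. Algebra \textbf{179} (1996), 47--91.

\bibitem{mart} C. Mart\'{\i}nez, \emph{The ring of fractions of a Jordan
algebra}, J. Algebra \textbf{237} (2001), 798--812.

\bibitem{ps} F. Perera and M. Siles Molina, \emph{Associative and Lie
algebras of quotients}, Publ. Mat. \textbf{52} (2008), 129--149;
arXiv:math/0509510.

\bibitem{ss} J. S\'anchez Ortega and M. Siles Molina, \emph{Algebras of
quotients of graded Lie algebras}, arXiv:0912.1764.

\bibitem{msm} M. Siles Molina, \emph{Algebras of quotients of Lie
algebras}, J. Pure Appl. Algebra \textbf{188} (2004), 175--188.

\bibitem{utu} Y. Utumi, \emph{On quotient rings}, Osaka Math. J.
\textbf{8} (1956), 1--18.

\bibitem{yc} C. Yao and L. Chen, \emph{Algebras of quotients of Hom-Lie
algebras}, arXiv:2007.15995.

\bibitem{ymtc} C. Yao, Y. Ma, L. Tang and L. Chen, \emph{Algebras of
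quotients and Martindale-like quotients of Leibniz algebras},
arXiv:2010.05685.

\end{thebibliography}

\end{document}
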